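\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\def\P{\mathbb P}
\def\E{\mathbb E}
\def\R{\mathbb R}
\def\PH{\mathcal P_H}
\def\Dinf{\mathbb D^\infty_H}
\def\Drho{\mathbb D^\rho_H}
\def\Htwo{\mathbb H^2_H}
\def\eps{\varepsilon}
\def\1{\mathbf 1}

\title{Second Order Backward Stochastic Differential Equations\\ beyond Quadratic Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Possama\"i and Zhou proved that second order backward stochastic differential equations with a bounded terminal condition and uniformly continuous data are well posed when the generator grows at most quadratically in $z$. We determine how much faster it may grow. Suppose that the volatility is bounded, that the data have a concave modulus of continuity $\rho$ in the path variable, and that the generator has Lipschitz constant $L(R)$ in $z$ on the ball of radius $R$. If $\int_0^1L(c\rho'(r))\,dr$ is finite for every $c>0$, there is exactly one solution whose first component has a multiple of $\rho$ as a modulus of continuity. No convexity or Markov structure is needed. The condition always holds in the quadratic case. For growth $|z|^p$ and $\theta$-H\"older data it reads $\theta>(p-2)/(p-1)$. It is also necessary: when it fails, uniqueness fails for a convex generator and the terminal condition zero. Finally, with unbounded volatility, any superquadratic growth can destroy existence.

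\vspace{5mm}
\noindent{\bf Key words:} Second order backward stochastic differential equation, superquadratic growth, modulus of continuity, comparison principle, quasi-sure.

\vspace{2mm}
\noindent{\bf AMS 2020 subject classifications:} 60H10, 60H30
\end{abstract}

\section{Introduction}

Since the work of Pardoux and Peng \cite{pp}, the scalar backward stochastic differential equation (BSDE)
$$Y_t=\xi-\int_t^Tf_s(Y_s,Z_s)\,ds-\int_t^TZ_s\,dB_s$$
has been studied under weaker and weaker restrictions on the growth of $f$ in $z$. For bounded $\xi$, Kobylanski \cite{kob} reached quadratic growth. Second order BSDEs (2BSDEs) were proposed by Cheridito, Soner, Touzi and Victoir \cite{cstv} and given their present form by Soner, Touzi and Zhang \cite{stz,stz2}. There the equation must hold, up to a minimal non-decreasing process, under a whole family of mutually singular measures. They are the probabilistic counterpart of fully non-linear parabolic equations.

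The Lipschitz theory of \cite{stz} was extended to quadratic generators by Possama\"i and Zhou \cite[Theorem 6.1]{pz}, and Lin \cite{lin} weakened their local Lipschitz condition. In both papers $\xi$ is bounded and the data are uniformly continuous in $\omega$. Later, Possama\"i, Tan and Zhou \cite{ptz} removed the continuity in $\omega$ for Lipschitz generators. In the related $G$-framework, quadratic equations were solved by Hu, Lin and Soumana Hima \cite{hls} and, for convex generators and unbounded terminal values, by Hu, Tang and Wang \cite{htw}. A recent account of the literature is in \cite{prs}. We know of no wellposedness result for 2BSDEs that goes beyond quadratic growth.

The obstacle is already present under a single measure. Delbaen, Hu and Bao \cite{dhb} showed that, for a convex superquadratic generator, some bounded terminal conditions admit no bounded solution, and the others admit infinitely many. Positive results are available in the Markovian case \cite{dhb,mr}, and for Lipschitz-type data, for which $Z$ is bounded \cite{cs,cn}. For convex generators and uniformly continuous path-dependent terminal conditions, Cheridito and Stadje \cite{cs} approximate by Lipschitz data and obtain a minimal \emph{supersolution}. Minimal supersolutions under volatility uncertainty are constructed by Drapeau, Heyne and Kupper \cite{dhk}.

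We show that the uniform continuity assumed in \cite{pz} can be traded for growth, and we find the exact terms of the trade. Let $\rho$ be a concave modulus of continuity of the data in $\omega$. Let $L(R)$ be the Lipschitz constant of the generator in $a^{1/2}z$ on the ball of radius $R$, where $a$ is the volatility matrix. The condition is
\begin{equation}\label{test}
\int_0^1L\big(c\rho'(r)\big)\,dr<\infty\qquad\text{for every }c>0 .
\end{equation}
Our results are the following.
\begin{itemize}
\item If the volatility is bounded and \eqref{test} holds, the 2BSDE, with its original minimum condition, has exactly one solution for which $Y$ has modulus $O(\rho)$ in $\omega$ (Theorem \ref{main}).
\item If \eqref{test} fails, uniqueness fails in that class, even for $\xi=0$ and a convex deterministic generator (Theorem \ref{sharp}).
\item If the volatility is unbounded, existence can fail for a Lipschitz $\xi$ as soon as the growth is superquadratic (Proposition \ref{unbounded}).
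\end{itemize}
In the quadratic case $L(R)=1\vee R$, and \eqref{test} holds for every $\rho$. For Lipschitz data it holds for every $L$. In between, for growth $|z|^p$ and $\rho(r)=r^\theta$, it means $\theta>(p-2)/(p-1)$. This exponent is familiar from the regularity theory of viscous Hamilton--Jacobi equations \cite{clp}, and the idea behind our counterexample is the classical singular solution $-C|x|^{(p-2)/(p-1)}$ of those equations. To our knowledge, the criterion \eqref{test} is new even for standard BSDEs.

We start, as in \cite{cs}, from Lipschitz approximations of the data. The difficulty is that the standard BSDEs under the individual measures are superquadratic and their data are irregular functions of the driving Brownian motion. Neither the representation formula nor the BMO arguments of \cite{pz} are therefore available. We use instead that a supersolution which is $\eps$-close to a supersolution with $|Z|\le\Lambda$ carries only $O(\eps)$ of energy on the set $\{|Z|>2\Lambda\}$. Condition \eqref{test} is what allows these estimates to be summed over all scales. For uniqueness we must also show that \emph{every} solution with modulus $O(\rho)$ has such approximations. This rests on an interpolation inequality and a comparison principle.

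Section \ref{sec.prel} fixes the setting. Section \ref{sec.uni} contains the a priori estimates and the proof of uniqueness. Existence and the main result are in Section \ref{sec.ex}, and the counterexamples are in Section \ref{sec.opt}.

\section{Preliminaries}\label{sec.prel}

Let $\Omega:=\{\omega\in C([0,T],\R^d):\omega_0=0\}$ and $\|\omega\|_t:=\sup_{s\le t}|\omega_s|$. We write $B$ for the canonical process, $\P_0$ for the Wiener measure, and $\mathbb F^+=(\mathcal F_t^+)$ for the right limit of the canonical filtration $(\mathcal F_t)$. The framework is that of \cite{stz,pz}.

\subsection{The probability measures}

Fix sets $D_t$ of symmetric positive definite $d\times d$ matrices, with Borel graph. In \cite{pz}, $D_t$ is the domain of the conjugate of a Hamiltonian $H$, which explains the subscript $H$ below. A progressively measurable process $\alpha$ is \emph{admissible} if $\alpha_t\in D_t$ and $\underline a\le\alpha_t\le\bar a$, $dt\times\P_0$-a.e., for some positive definite $\underline a,\bar a$ depending on $\alpha$. Let $\P^\alpha$ be the law of $\int_0^\cdot\alpha^{1/2}dB$ under $\P_0$, and let $\PH$ be the set of these laws, assumed non-empty. A property holds quasi-surely (q.s.) if it holds $\P$-a.s. for each $\P\in\PH$. We set
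$$\PH(t^+,\P):=\{\P'\in\PH:\ \P'=\P\text{ on }\mathcal F_t^+\}.$$

Let $\widehat a$ be the pathwise density of $\langle B\rangle$. Under each $\P\in\PH$, the process $W:=\int\widehat a^{-1/2}dB$ is a Brownian motion which generates the augmented filtration. We write $\E_t$ or $\E_t^\P$ for the corresponding conditional expectation. A typical path of an admissible process is a \emph{deterministic} admissible process $a$, so these exist. The measure $\P^a$ is then Gaussian and has full support in $\Omega$.

\subsection{Spaces of interest}

To a process $Z$ we always associate $\zeta:=\widehat a^{1/2}Z$, so that $\int Z\,dB=\int\zeta\,dW$. The space $\Htwo$ consists of the $\mathbb F^+$-progressive $Z$ with $\sup_{\P}\E^\P\int_0^T|\zeta_t|^2dt<\infty$. The space $\Dinf$ consists of the $\mathbb F^+$-progressive $Y$ which are q.s. c\`adl\`ag and q.s. bounded by a constant.

A \emph{modulus} is a continuous, concave, non-decreasing function $\rho\not\equiv0$ on $[0,\infty)$ with $\rho(0)=0$. Its right derivative is $\rho'$. We say that $Y$ \emph{has modulus $\rho$} if each $Y_t$ is q.s. equal to a function on $\Omega$, still denoted $Y_t$, such that
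$$|Y_t(\omega)-Y_t(\omega')|\le\rho(\|\omega-\omega'\|_t)\qquad\text{for all }\omega,\omega'.$$
When $\rho(r)=\Lambda r$ we say that $Y$ is $\Lambda$-Lipschitz. The same words are used under a single measure. The function $Y_t(\omega)$ is the limit of the $\P^a$-averages of $Y_t$ over small balls around $\omega$, so it is unique and Borel in $(t,\omega)$. Finally,
$$\Drho:=\{Y\in\Dinf:\ Y\text{ has modulus }C\rho\text{ for some constant }C\}.$$

\begin{Remark}
The terminal conditions of \cite{pz} lie in the closure of the bounded uniformly continuous functions for the quasi-sure supremum norm. Since $\P^a$ has full support, each of them is q.s. equal to a bounded uniformly continuous function, and so has a modulus.
\end{Remark}

\subsection{The definition of the 2BSDE}

Given a generator $F_t(\omega,y,z,a)$, defined for $a\in D_t$, put $\widehat F_t(y,z):=F_t(B,y,z,\widehat a_t)$. We study
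\begin{equation}\label{2bsde}
Y_t=\xi-\int_t^T\widehat F_s(Y_s,Z_s)\,ds-\int_t^TZ_s\,dB_s+K_T-K_t,\qquad 0\le t\le T,\quad\text{q.s.}
\end{equation}

\begin{Definition}
An adapted pair $(Y,Z)$ is a \emph{supersolution under $\P$} if $Y$ is bounded and c\`adl\`ag, $\E^\P\int_0^T|\zeta|^2dt<\infty$, $\int_0^T|\widehat F(Y,Z)|\,dt<\infty$ a.s., and
$$K^\P_t:=Y_0-Y_t+\int_0^t\widehat F_s(Y_s,Z_s)\,ds+\int_0^tZ_s\,dB_s$$
is non-decreasing. A pair in $\Dinf\times\Htwo$ is a \emph{supersolution} if it is one under each $\P\in\PH$. It is a \emph{solution} of \eqref{2bsde} if moreover $Y_T=\xi$ q.s. and the minimum condition holds:
\begin{equation}\label{min}
\mathop{\rm ess\,inf}_{\P'\in\PH(t^+,\P)}\E_t^{\P'}\big[K^{\P'}_T-K^{\P'}_t\big]=0\quad\P\text{-a.s.},\qquad t\in[0,T],\ \P\in\PH .
\end{equation}
\end{Definition}

\subsection{Assumptions}

Throughout, $\rho$ is a modulus, and $L:[0,\infty)\to[1,\infty)$ is a continuous non-decreasing function such that
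$$\gamma(R):=L(R)/R\quad\text{is non-decreasing on }[1,\infty).$$
Quadratic growth is the case of a bounded $\gamma$.

\begin{Assumption}\label{A}
\begin{itemize}
\item[\rm(i)] $\bar\sigma^2:=\sup\{{\rm Tr}\,a:\ a\in D_t,\ t\le T\}$ is finite.
\item[\rm(ii)] $F$ is Borel, and $\xi$ and $F_t(\omega,0,0,a)$ are bounded.
\item[\rm(iii)] $|\xi(\omega)-\xi(\omega')|\le\rho(\|\omega-\omega'\|_T)$ and $|F_t(\omega,y,z,a)-F_t(\omega',y,z,a)|\le\rho(\|\omega-\omega'\|_t)$.
\item[\rm(iv)] For some $\beta\ge0$,
$$|F_t(\omega,y,z,a)-F_t(\omega,y',z',a)|\le\beta|y-y'|+L\big(|a^{1/2}z|\vee|a^{1/2}z'|\big)\,|a^{1/2}(z-z')| .$$
\end{itemize}
\end{Assumption}

Condition \eqref{test} is unchanged if $\rho$ or $L$ is multiplied by a constant. The change of variables $(Y,Z)\mapsto e^{\beta t}(Y,Z)$ replaces $F$ by $e^{\beta t}F_t(\omega,e^{-\beta t}y,e^{-\beta t}z,a)+\beta y$ and $dK$ by $e^{\beta t}dK$. It preserves \eqref{min}, and it preserves Assumption \ref{A} up to constants. Hence, in all proofs up to the end of Section \ref{sec.ex}, \emph{we take $F$ non-decreasing in $y$}.

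We use \eqref{test} in the following form. Put $\eps_k:=2^{-k}$.

\begin{Lemma}\label{scales}
Under \eqref{test} there are numbers $1\le\Lambda_0\le\Lambda_1\le\cdots$, tending to infinity, such that
$$\rho(r)\le\eps_k+\Lambda_kr\quad(r\ge0),\qquad\qquad\sum_{k\ge0}\eps_k\,\gamma(c\Lambda_{k+1})<\infty\quad(c\ge1).$$
\end{Lemma}

\begin{proof}
If $\eps_k<\rho(1)$, define $r_k\in(0,1)$ by $\rho(r_k)=\eps_k$, and let $\lambda_k:=1\vee\rho'(r_k)$. By concavity $\rho(r)\le\eps_k+\lambda_kr$. Since $\eps_k=2\int_{r_{k+1}}^{r_k}\rho'$ and $\rho'$ is non-increasing,
$$\eps_k\gamma(c\lambda_k)\le2\int_{r_{k+1}}^{r_k}L\big(c(1\vee\rho'(r))\big)\,dr,$$
which is summable. For the finitely many remaining $k$, use the first value $\lambda_k$ just defined. Now take $\Lambda_k:=\lambda_k\vee\lambda_k'$, where $\lambda'_k\ge1$ increases to infinity so slowly that $\gamma((\lambda'_k)^2)\le2^{k/2}\gamma(1)$.
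\end{proof}

We fix such a sequence from now on.

\subsection{Lipschitz data}

In this subsection Assumption \ref{A}(i) is in force. Suppose first that $F$ satisfies (ii)--(iv) with a \emph{constant} $L$. We then call $F$ a Lipschitz generator. For $s\le t$, $\omega\in\Omega$, and $\alpha$ admissible on the Wiener space started at time $s$, let $X$ equal $\omega$ on $[0,s]$ and $\omega_s+\int_s^\cdot\alpha^{1/2}dW$ afterwards. Let $J_{s,t}(\omega,\alpha;\eta):=y_s$, where
$$dy_u=F_u(X,y_u,\alpha_u^{-1/2}\zeta_u,\alpha_u)\,du+\zeta_u\,dW_u\quad\text{on }[s,t],\qquad y_t=\eta(X).$$
For deterministic $a$, the solution of the standard BSDE under $\P^a$ with terminal value $\eta$ at time $t$ is $s\mapsto J_{s,t}(B,a;\eta)$. Besides the usual comparison and stability theorems for Lipschitz BSDEs, we quote two results.

\begin{Theorem}[{\cite[Section 4]{stz}, \cite[Section 4]{stz2}; see also \cite[Section 6]{pz}}]\label{lip}
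For a Lipschitz generator and a bounded uniformly continuous $\xi$, the 2BSDE \eqref{2bsde} has a unique solution. For each $t$,
$$Y_t=V_t\quad\text{q.s.},\qquad\text{where}\quad V_t(\omega):=\sup_\alpha J_{t,T}(\omega,\alpha;\xi).$$
\end{Theorem}

As in \cite{pz}, we apply this to truncated generators. The proofs do not use convexity of $F$ in $a$.

\begin{Theorem}[{Peng \cite[Theorem 3.6]{peng}}]\label{monotone}
Fix $\P\in\PH$ and a Lipschitz generator. If $(Y^n,Z^n)$ are supersolutions under $\P$ and $Y^n$ increases to a bounded process $Y$, then $(Y,Z)$ is a supersolution under $\P$ for some $Z$.
\end{Theorem}

\begin{Lemma}\label{grad}
Let $(Y,Z)$ be a supersolution under $\P\in\PH$ for a Lipschitz generator. If $Y$ is $\Lambda$-Lipschitz, then $|\zeta|\le2\bar\sigma\Lambda$, $dt\times\P$-a.e.
\end{Lemma}

\begin{proof}
Let $e$ be a unit vector and $s<t$. The variable $Y_t(B_{\cdot\wedge s})-Y_s$ is known at time $s$. By the Cauchy--Schwarz and Doob inequalities,
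$$\E_s\big[(Y_t-Y_s)\,e\cdot(W_t-W_s)\big]=\E_s\big[(Y_t(B)-Y_t(B_{\cdot\wedge s}))\,e\cdot(W_t-W_s)\big]\le2\bar\sigma\Lambda(t-s).$$
Apply this on each interval of a partition of $[s,t]$, sum, and let the mesh tend to zero. The finite variation part of $Y$ has square integrable variation, so it does not contribute in the limit. We obtain $\E_s\int_s^te\cdot\zeta_u\,du\le2\bar\sigma\Lambda(t-s)$ for all $s<t$, which proves the claim.
\end{proof}

We now return to a general $L$. Call data $(\eta,f)$ \emph{$\Lambda$-regular} if they satisfy (ii) and (iv) for some $\beta$, $f$ is Lipschitz in $\omega$, $\eta$ is $\Lambda$-Lipschitz, and
\begin{equation}\label{reg}
f_t(\omega,y+\ell,z,a)\ge f_t(\omega',y,z,a)-\Lambda\|\omega-\omega'\|_t\qquad\text{whenever }\ell\ge\Lambda\|\omega-\omega'\|_t .
\end{equation}
Taking $\omega=\omega'$ shows that $f$ is non-decreasing in $y$. Let $f^{[R]}$ be the Lipschitz generator obtained by projecting $a^{1/2}z$ onto the ball of radius $R$, and put $R_\Lambda:=2\bar\sigma(1+T)\Lambda$.

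\begin{Lemma}\label{regular}
Let $(\eta,f)$ be $\Lambda$-regular. The solution of the 2BSDE with data $(\eta,f^{[R]})$ is the same for all $R\ge R_\Lambda$. It is $(1+T)\Lambda$-Lipschitz, satisfies $|\zeta|\le R_\Lambda$, and solves the 2BSDE with data $(\eta,f)$. We call it the \emph{regular solution}.

It is non-decreasing in $\eta$ and non-increasing in $f$. It changes by at most $(1+T)\eps$ if $\eta$ and $f$ change by at most $\eps$. It has modulus $(1+T)\rho$ if $(\eta,f)$ satisfies {\rm(iii)}.
\end{Lemma}

\begin{proof}
Fix $\alpha$, $s$, and two paths $\omega,\omega'$, and put $\ell:=\Lambda\|\omega-\omega'\|_s$. The corresponding processes $X,X'$ stay at distance $\|\omega-\omega'\|_s$. If $y'$ solves the BSDE along $X'$, then by \eqref{reg} the process $y'_u+\ell(1+T-u)$ is a supersolution along $X$. Hence
\begin{equation}\label{Jlip}
\eta\text{ is }(1+T-t)\Lambda\text{-Lipschitz for }\|\cdot\|_t\ \Longrightarrow\ J_{s,t}(\cdot,\alpha;\eta)\text{ is }(1+T-s)\Lambda\text{-Lipschitz for }\|\cdot\|_s .
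\end{equation}
So $V$ is $(1+T)\Lambda$-Lipschitz, and Lemma \ref{grad} gives $|\zeta|\le R_\Lambda$. The truncation is therefore inactive, and the uniqueness in Theorem \ref{lip} shows that $R$ plays no role. The other statements follow from the same comparison, with a common truncation level and $\ell=0$, $\ell=\eps$ or $\ell=\rho(\|\omega-\omega'\|_s)$.
\end{proof}

Our approximate data are the inf-convolutions
$$\xi^k(\omega):=\inf_{w\in\Omega}\{\xi(\omega+w)+\Lambda_k\|w\|_T\},\qquad F^k_t(\omega,\cdot):=\inf_{w\in\Omega}\{F_t(\omega+w,\cdot)+\Lambda_k\|w\|_t\}.$$
The infima may be taken over a countable set. The pair $(\xi^k,F^k)$ is $\Lambda_k$-regular and satisfies Assumption \ref{A}. By Lemma \ref{scales},
\begin{equation}\label{approx}
\xi-\eps_k\le\xi^k\le\xi,\qquad F-\eps_k\le F^k\le F .
\end{equation}
Two consequences will be used often. A supersolution for $F^k$ is a supersolution for $F$. Conversely, if $(Y,Z)$ is a supersolution for $F$, then $(Y_t+\eps_k(T-t),Z_t)$ is one for $F^k$.

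\section{A priori estimates and uniqueness of the solution}\label{sec.uni}

Assumption \ref{A} and condition \eqref{test} hold throughout this section.

\subsection{Estimates under a fixed measure}

Fix $\P\in\PH$ and $s<t$. Write $\|\phi\|^2:=\E_s\int_s^t|\phi_u|^2du$. For two supersolutions under $\P$ such that $|Y-Y'|\le\Delta$ on $[s,t]$, where $\Delta$ is a constant, put
$$\iota:=\E_s[K_t-K_s],\qquad\iota':=\E_s[K'_t-K'_s],\qquad m:=\E_s\int_s^t\big|\widehat F_u(Y_u,Z_u)-\widehat F_u(Y'_u,Z'_u)\big|\,du .$$
Suppose these are finite. Taking conditional expectations in the equation for $Y-Y'$ gives
\begin{equation}\label{diff}
Y_s-Y'_s\le\E_s[Y_t-Y'_t]+m+\iota,\qquad|\iota-\iota'|\le m+2\Delta .
\end{equation}
It\^o's formula for $(Y-Y')^2$ then gives
\begin{equation}\label{energy}
\|\zeta-\zeta'\|^2\le\Delta^2+2\Delta(m+\iota+\iota')\le5\Delta(\Delta+\iota+m).
\end{equation}

\begin{Definition}
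Let $c\ge1$. A \emph{$c$-chain} under $\P$ is a sequence $(Y^k,Z^k)_{k\ge0}$ of supersolutions under $\P$, for the generator $F$, such that
$$|Y^0|\le c,\qquad|\zeta^k|\le c\Lambda_k,\qquad|Y^k-Y^n|\le c\,\eps_k\quad(n\ge k).$$
\end{Definition}

\begin{Proposition}\label{chain}
For each $c\ge1$ there are constants $C$, $h>0$ and $\delta_k\to0$, independent of $\P$, with the following properties.
\begin{itemize}
\item[\rm(i)] The limit $Y$ of a $c$-chain is the first component of a supersolution $(Y,Z)$ under $\P$, and for all $s$ and $k$,
$$\E_s\int_s^T|\zeta-\zeta^k|^2du\le C\eps_k,\qquad\E_s\int_s^T\big|\widehat F(Y,Z)-\widehat F(Y^k,Z^k)\big|\,du\le\delta_k .$$
\item[\rm(ii)] If $Y,Y'$ are limits of $c$-chains, $t-s\le h$, and $|Y-Y'|\le\Delta$ on $[s,t]$, then
$$Y_s-Y'_s\le\E_s[Y_t-Y'_t]+\tfrac12\Delta+\tfrac32\,\E_s[K_t-K_s].$$
\end{itemize}
\end{Proposition}

\begin{proof}
Put $R_j:=2c\Lambda_j$, $e_j(\zeta):=\|\zeta\1_{\{|\zeta|>R_j\}}\|^2$ and $S_j:=\sum_{i\ge j}\eps_i\gamma(R_{i+1})$. By Lemma \ref{scales}, $S_j\to0$.

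\smallskip
{\bf Step 1: summation over scales.} Take two supersolutions as above, with $t-s\le h$. Let $N:=|\zeta|\vee|\zeta'|$ and $e_i:=e_i(\zeta)+e_i(\zeta')$, so that $\|N\1_{\{N>R_i\}}\|^2\le e_i$. On $\{R_i<N\le R_{i+1}\}$ we have $L(N)\le\gamma(R_{i+1})N$, and always $|\zeta-\zeta'|\le2N$. By (iv) and Cauchy--Schwarz, for every $j$,
\begin{equation}\label{sum}
m\le\beta h\Delta+L(R_j)\sqrt h\,\|\zeta-\zeta'\|+\sum_{i\ge j}\gamma(R_{i+1})\min\big(\sqrt{e_i}\,\|\zeta-\zeta'\|,\,2e_i\big).
\end{equation}
Suppose that $M\ge1$ and $\mu\ge0$ are random variables known at time $s$ such that
\begin{equation}\label{hyp}
\Delta\le M\mu,\qquad\|\zeta-\zeta'\|^2\le M\mu^2,\qquad e_i\le M\eps_i(\eps_i+\mu)\quad\text{for all }i .
\end{equation}
The minimum in \eqref{sum} is then at most $4M\eps_i\mu$: use its first entry if $\eps_i\ge\mu$, and its second entry otherwise. Thus $m\le(\beta h+L(R_j)\sqrt h+4S_j)M\mu$. Choose $j$, and then $h$, so that the bracket is at most $\kappa:=1/(1440c^2)$. With this $h$,
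\begin{equation}\label{small}
\text{\eqref{hyp} implies }m\le\kappa M\mu .
\end{equation}

{\bf Step 2: estimates along a chain.} Fix $n$, and let $\iota_k:=\E_s[K^k_t-K^k_s]$. For $k\le n$, let $m_k$ be the quantity $m$ for the pair $(Y^n,Y^k)$. All these are finite, because $\zeta^k$ is bounded. Let $M$ be the smallest random variable such that $M\ge c$ and
$$\|\zeta^n-\zeta^k\|^2\le M\eps_k(\eps_k+\iota_n)\qquad\text{for all }k\le n .$$
If $i\ge k$, then $e_i(\zeta^k)=0$. If $i<k\le n$, then $|\zeta^k|\le2|\zeta^k-\zeta^i|$ on $\{|\zeta^k|>R_i\}$. In both cases
\begin{equation}\label{tail}
e_i(\zeta^k)\le16M\eps_i(\eps_i+\iota_n).
\end{equation}
So \eqref{hyp} holds for the pair $(Y^n,Y^k)$, with $\Delta=c\eps_k$, $\mu=\eps_k+\iota_n$, and $32M$ in place of $M$. Hence $m_k\le32\kappa M(\eps_k+\iota_n)$, and \eqref{energy} gives
$$\|\zeta^n-\zeta^k\|^2\le(5c^2+160c\kappa M)\,\eps_k(\eps_k+\iota_n).$$
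Since $160c\kappa\le\frac12$, the minimality of $M$ forces $M\le10c^2$. In particular $m_k\le\frac12(\eps_k+\iota_n)$.

By \eqref{diff}, $\iota_n\le\iota_0+m_0+2c\le\iota_0+\frac12(1+\iota_n)+2c$. Also $\iota_0\le C$, because $Y^0$ and $\zeta^0$ are bounded by constants. Thus $\iota_n\le C$ for all $n$. It follows that $\|\zeta^n-\zeta^k\|^2\le C\eps_k$ and $e_i(\zeta^k)\le C\eps_i$. Going back to \eqref{sum},
$$m_k\le C\inf_j\big(\eps_k+L(R_j)\sqrt{\eps_k}+S_j\big),$$
which tends to zero as $k\to\infty$, uniformly in $n\ge k$.

Cover $[s,T]$ by at most $1+T/h$ intervals of length at most $h$. We see that $\zeta^n$ converges to some $\zeta$, in $L^2$ and almost everywhere. By continuity of $F$, $\widehat F(Y^n,Z^n)$ converges to $\widehat F(Y,Z)$, and it does so in $L^1$. Hence $K^n_t\to K_t$ in $L^1$, and $K$ is non-decreasing. This proves (i).

\smallskip
{\bf Step 3: two chains.} By \eqref{tail} and Fatou's lemma, the limit of a chain satisfies $e_i(\zeta)\le160c^2\eps_i(\eps_i+\iota)$. For two limits $Y,Y'$, the quantities $\iota,\iota',m$ are finite by (i). Put $\mu:=\Delta+\iota+m$. Then $\iota'\le2\mu$ by \eqref{diff}, and $\|\zeta-\zeta'\|^2\le5\mu^2$ by \eqref{energy}. So \eqref{hyp} holds with $M=480c^2$, and \eqref{small} gives $m\le\mu/3$. This means $m\le\frac12(\Delta+\iota)$, and (ii) follows from \eqref{diff}.
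\end{proof}

\subsection{A comparison principle}

It remains to show that every supersolution in $\Drho\times\Htwo$ is the limit of a chain. We first work under a deterministic volatility. The next inequality is proved by two-sided penalization, a device borrowed from doubly reflected BSDEs \cite{ck}.

\begin{Lemma}\label{interp}
Let $\P=\P^a$ with $a$ deterministic. On $[s,t]$, let $dU=\theta\,dW+dA$, where $A$ is c\`adl\`ag and of finite variation, and $0\le U\le\Delta$. Suppose that each $U_u$ is a.s. equal to a continuous function on $\Omega$ with
$$|U_u(\omega)-U_u(\omega')|\le\eps+\Lambda\|\omega-\omega'\|_u .$$
Let $\tau$ be a stopping time in $[s,t]$ such that $\int_s^\tau|\theta|^2du$ and the variation ${\rm Var}(A)$ of $A$ on $(s,\tau]$ are integrable. Then
$$\E_s\int_s^\tau|\theta_u|^2\1_{\{|\theta_u|>4\bar\sigma\Lambda\}}\,du\le32\,\eps\,\big(\Delta+\E_s[{\rm Var}(A)]\big).$$
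\end{Lemma}

\begin{proof}
The process $\widetilde U_u(\omega):=\inf_w\{U_u(\omega+w)+\Lambda\|w\|_u\}$ is $\Lambda$-Lipschitz, with $0\vee(U-\eps)\le\widetilde U\le U$. Let $\psi(x):={\rm sgn}(x)(|x|-\eps)^+$, and solve on $[s,t]$ the Lipschitz BSDE
$$dN^n_u=-n\psi(\widetilde U_u-N^n_u)\,du+\theta^n_u\,dW_u,\qquad N^n_t=\widetilde U_t .$$
Comparison with constants gives $0\le N^n\le\Delta$. As $\psi$ is non-decreasing, the argument for \eqref{Jlip}, with the constant shift $\ell$, shows that $N^n$ is $\Lambda$-Lipschitz. So $|\theta^n|\le2\bar\sigma\Lambda$ by Lemma \ref{grad}.

Put $\Gamma:=U-N^n$, so that $|\Gamma|\le\Delta$. Wherever $\psi(\widetilde U-N^n)$ is not zero, it has the sign of $\Gamma$. Its absolute value is at least $\eps$ on $\{|\Gamma|>3\eps\}$. Take an even convex $C^2$ function $\phi$ with $\phi(x)=x^2/2$ for $|x|\le3\eps$ and $|\phi'|\le4\eps$. It\^o's formula for $\phi(\Gamma)$, in which the jump terms are non-negative, gives
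$$\frac12\,\E_s\int_s^\tau|\theta-\theta^n|^2\1_{\{|\Gamma|\le3\eps\}}\,du+3n\eps^2\,\E_s\int_s^\tau\1_{\{|\Gamma|>3\eps\}}\,du\le4\eps\big(\Delta+\E_s[{\rm Var}(A)]\big).$$
Hence $\1_{\{|\Gamma|>3\eps\}}\to0$ in measure as $n\to\infty$. Since $|\theta|\le2|\theta-\theta^n|$ on $\{|\theta|>4\bar\sigma\Lambda\}$, the result follows.
\end{proof}

\begin{Lemma}\label{gauss}
Let $\P=\P^a$ with $a$ deterministic, and let $f$ satisfy {\rm(iv)} and be non-decreasing in $y$. On $[0,t^*]$, let $(Y,Z)$ be a supersolution under $\P$ for $f$, with $Y\in\Drho$. Let $y$ be a bounded Lipschitz process solving the standard BSDE with generator $f$, whose integrand $\zeta^y$ is bounded. If $y_{t^*}\le Y_{t^*}$, then $y\le Y$ on $[0,t^*]$.
\end{Lemma}

\begin{proof}
Put $U:=(y-Y)^+$ and $\theta:=(\zeta^y-\zeta)\1_{\{U_->0\}}$, and let $R$ be a bound for $|\zeta^y|$. By the Meyer--Tanaka formula, (iv), and the monotonicity in $y$,
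$$dU=\theta\,dW-H\,du+dI,\qquad0\le H\le L(R+|\theta|)\,|\theta| .$$
Here $I$ is non-decreasing. The process $H$ is the negative part of the difference of the two generators on $\{U_->0\}$, so $\int H\,du<\infty$ a.s. By Lemma \ref{scales} there is $c$ such that $|U_u(\omega)-U_u(\omega')|\le c\eps_k+c\Lambda_k\|\omega-\omega'\|_u$ for all $k$. We take $c$ so large that $R_k:=4\bar\sigma c\Lambda_k\ge R\vee1$.

Suppose that $U_t=0$ for some $t\le t^*$. Let $\Delta$ be the essential supremum of $U$ on $[(t-h)^+,t]$, where $h$ is chosen below, and let $s$ lie in this interval. Let $\tau\in[s,t]$ be a stopping time for which $\int_s^\tau H\,du$ is bounded, and put $m:=\E_s\int_s^\tau H\,du$. Then $\E_s[I_\tau-I_s]\le\Delta+m$. It\^o's formula for $U^2$ gives $\E_s\int_s^\tau|\theta|^2du\le(\Delta+m)^2$. Moreover, for every $j$,
$$H\le L(2R_j)|\theta|+2\sum_{k\ge j}\gamma(2R_{k+1})\,|\theta|^2\1_{\{|\theta|>R_k\}} .$$
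Applying Lemma \ref{interp} to each term of the sum, we get
$$m\le\Big(L(2R_j)\sqrt h+128\,c\sum_{k\ge j}\eps_k\gamma(2R_{k+1})\Big)(\Delta+m).$$
Choose $j$, and then $h$, so that the bracket is at most $1/3$. Then $m\le\Delta/2$, and so $U_s\le\E_s[U_\tau]+\Delta/2$. Letting $\P(\tau<t)\to0$ gives $U_s\le\Delta/2$. Hence $\Delta=0$. As $h$ does not depend on $t$, finitely many steps from $t=t^*$ give $U=0$.
\end{proof}

To pass to general measures we use piecewise deterministic controls, in the spirit of Krylov \cite{kry}.

\begin{Proposition}\label{comp}
Let $(\eta,f)$ be $\Lambda$-regular, with regular solution $V$. Every supersolution $(Y,Z)\in\Drho\times\Htwo$ for $f$ with $Y_T\ge\eta$ satisfies $Y\ge V$.
\end{Proposition}

\begin{proof}
Fix $t<T$. Below, $J$ is computed with the Lipschitz generator $f^{[R_\Lambda]}$.

\smallskip
{\bf Step 1.} For a partition $\pi=\{t=t_0<\dots<t_N=T\}$, define
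$$V^\pi_N:=\eta,\qquad V^\pi_i(\omega):=\sup_{a\text{ deterministic}}J_{t_i,t_{i+1}}(\omega,a;V^\pi_{i+1}).$$
By \eqref{Jlip}, $V^\pi_i$ is $(1+T-t_i)\Lambda$-Lipschitz. We claim that $Y_{t_i}\ge V_i^\pi$ on all of $\Omega$. Assume this for $i+1$. Take a deterministic admissible $a$ on $(t_i,t_{i+1}]$ and extend it to $[0,T]$. Under $\P^a$, the process $y_u:=J_{u,t_{i+1}}(B,a;V^\pi_{i+1})$ is $(1+T)\Lambda$-Lipschitz. By Lemma \ref{grad} its integrand is bounded by $R_\Lambda$, so it solves the BSDE with the untruncated generator $f$. Lemma \ref{gauss} gives $y_{t_i}\le Y_{t_i}$, $\P^a$-a.s. Both sides are continuous and $\P^a$ has full support, so the inequality holds everywhere. Taking the supremum over $a$ proves the claim.

\smallskip
{\bf Step 2.} Call $\alpha$ \emph{$\pi$-simple} if its restriction to each $(t_i,t_{i+1}]$ is known at time $t_i$. For such $\alpha$, conditioning at the times $t_i$ and the comparison theorem give, by backward induction,
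$$J_{t,T}(\omega,\alpha;\eta)\le V^\pi_0(\omega)\le Y_t(\omega).$$
It remains to approximate an arbitrary admissible $\alpha$ by simple ones.

Let $W'$ be an independent copy of $W$. For $u\in(t_i,t_{i+1}]$, let $W^{\pi,u}$ follow $W$ until $t_i$ and the increments of $W'$ afterwards. This is again a Brownian motion. For any bounded progressive functional $\varphi$,
$$\E\int_t^T|\varphi_u(W^{\pi,u})-\varphi_u(W)|^2du\to0\qquad\text{as the mesh of }\pi\text{ tends to }0 .$$
Indeed, for fixed $u$ we may approximate $\varphi_u$ in $L^2$ by bounded continuous functions of the path up to time $u$. Apply this to $\alpha$, and to $\varphi_u=f^{[R_\Lambda]}_u(w,y,\alpha_u^{-1/2}\zeta,\alpha_u)$ for $(w,y,\zeta)$ in a countable dense set. Along a sequence of partitions $\pi_n$, all these convergences hold almost everywhere.

By Fubini's theorem we can freeze $W'$ so that this remains true and the controls $\alpha^n_u:=\alpha_u(W^{\pi_n,u})$ are admissible. They are $\pi_n$-simple. The processes $X$ associated with $\alpha^n$ converge, uniformly in time and in $L^2$, to the one associated with $\alpha$. The generators are equicontinuous in $(w,y,\zeta)$, so they converge in measure along the solution associated with $\alpha$. By stability of Lipschitz BSDEs, $J_{t,T}(\omega,\alpha^n;\eta)\to J_{t,T}(\omega,\alpha;\eta)$. Hence $V_t\le Y_t$.
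\end{proof}

\subsection{Uniqueness}

\begin{Proposition}\label{ischain}
Let $(Y,Z)\in\Drho\times\Htwo$ be a supersolution for $F$. There is $c$ such that, under each $\P\in\PH$, $Y$ is the limit of a $c$-chain.
\end{Proposition}

\begin{proof}
Let $Y$ have modulus $C_Y\rho$ with $C_Y\ge1$. Fix $k$ and put $\Lambda:=C_Y\Lambda_k$. The process $\widetilde Y_t(\omega):=\inf_w\{Y_t(\omega+w)+\Lambda\|w\|_t\}$ is $\Lambda$-Lipschitz, and $Y-C_Y\eps_k\le\widetilde Y\le Y$. For each $n$, the data
$$\eta:=\widetilde Y_T,\qquad f^n_t(\omega,y,z,a):=F^k_t(\omega,y,z,a)-n\big(\widetilde Y_t(\omega)-y\big)^+$$
are $\Lambda$-regular. Their regular solutions $V^n$ increase with $n$, are $(1+T)\Lambda$-Lipschitz, and have integrands bounded by $R_\Lambda$. The penalty vanishes along $Y_t+\eps_k(T-t)$, so this process is a supersolution for $f^n$. Proposition \ref{comp} gives $V^n\le Y+T\eps_k$.

Fix $\P$ and let $Y^k:=\lim_nV^n$. Each $V^n$ is a supersolution for the Lipschitz generator $(F^k)^{[R_\Lambda]}$. By Theorem \ref{monotone}, so is $Y^k$. Since $Y^k$ is $(1+T)\Lambda$-Lipschitz, Lemma \ref{grad} gives $|\zeta^k|\le R_\Lambda$. Thus $Y^k$ is a supersolution for $F^k$, and hence for $F$.

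Taking expectations in the equation for $V^n$ shows that $n\,\E^\P\int_0^T(\widetilde Y-V^n)^+dt$ is bounded in $n$. Therefore $Y^k\ge\widetilde Y$ almost everywhere. By right-continuity and the terminal condition,
$$Y-C_Y\eps_k\le Y^k\le Y+T\eps_k\qquad\text{on }[0,T].$$
So $(Y^k,Z^k)_{k\ge0}$ is a $c$-chain, with $c$ independent of $\P$.
\end{proof}

\begin{Theorem}\label{unique}
Under Assumption \ref{A} and \eqref{test}, the 2BSDE \eqref{2bsde} has at most one solution in $\Drho\times\Htwo$.
\end{Theorem}

\begin{proof}
Let $(Y,Z)$ and $(Y',Z')$ be two solutions. By Proposition \ref{ischain}, $Y$ and $Y'$ are limits of $c$-chains under every $\P$, for a common $c$. The supersolutions given by Proposition \ref{chain}(i) are $(Y,Z)$ and $(Y',Z')$ themselves, since $d\langle Y,W\rangle=\zeta\,dt$. Let $h$ be as in that proposition.

Suppose that $Y_t=Y'_t$ q.s., and let $\Delta$ be the least constant that q.s. bounds $|Y-Y'|$ on $[(t-h)^+,t]$. For $s$ in this interval and $\P'\in\PH(s^+,\P)$, Proposition \ref{chain}(ii) gives
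$$Y_s-Y'_s\le\tfrac12\Delta+\tfrac32\,\E^{\P'}_s\big[K_T^{\P'}-K_s^{\P'}\big].$$
This holds $\P'$-a.s., and so $\P$-a.s. By \eqref{min}, $Y_s-Y'_s\le\Delta/2$. By symmetry $\Delta\le\Delta/2$, so $\Delta=0$. Starting from $t=T$ we obtain $Y=Y'$, and then $Z=Z'$.
\end{proof}

\section{Existence of the solution}\label{sec.ex}

\subsection{Passage to the limit}

\begin{Proposition}\label{exist}
Under Assumption \ref{A} and \eqref{test}, the regular solutions $(Y^k,Z^k)$ for the data $(\xi^k,F^k)$ converge in $\Dinf\times\Htwo$ to a solution $(Y,Z)\in\Drho\times\Htwo$ of \eqref{2bsde}.
\end{Proposition}

\begin{proof}
By Lemma \ref{regular} and \eqref{approx}, $|Y^k-Y^n|\le(1+T)\eps_k$ for $n\ge k$, $|\zeta^k|\le R_{\Lambda_k}$, and each $Y^k$ has modulus $(1+T)\rho$. Each $(Y^k,Z^k)$ is a supersolution for $F$. So the sequence is a $c$-chain under every $\P$, with the same $c$.

Define $Y:=\limsup_kY^k$ and, coordinatewise, $Z:=\limsup_kZ^k$, with the value zero where these are infinite. Then $Y\in\Drho$ and $Y_T=\xi$. By Proposition \ref{chain}(i), $\zeta^k$ converges at a geometric rate in $L^2(dt\times\P)$, uniformly in $\P$, and hence almost everywhere. Thus $Z\in\Htwo$, and $(Y,Z)$ is a supersolution.

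Let $K^{k,\P}$ be the non-decreasing process of the 2BSDE with data $(\xi^k,F^k)$. Subtract the two equations and use \eqref{approx} and Proposition \ref{chain}(i). For every $\P'\in\PH$,
$$\E_t^{\P'}\big[K^{\P'}_T-K^{\P'}_t\big]\le\E_t^{\P'}\big[K^{k,\P'}_T-K^{k,\P'}_t\big]+(2c+T)\eps_k+\delta_k .$$
Take the essential infimum over $\PH(t^+,\P)$, use \eqref{min} for $K^k$, and let $k\to\infty$. This gives \eqref{min} for $K$.
\end{proof}

\subsection{Main result}

\begin{Theorem}\label{main}
Let Assumption \ref{A} hold, and suppose that
$$\int_0^1L\big(c\rho'(r)\big)\,dr<\infty\qquad\text{for every }c>0 .$$
Then the 2BSDE \eqref{2bsde} has a unique solution $(Y,Z)\in\Drho\times\Htwo$. Every supersolution $(Y',Z')\in\Drho\times\Htwo$ with $Y'_T\ge\xi$ satisfies $Y'\ge Y$. The solutions for two terminal conditions $\xi,\xi'$ with modulus $\rho$ satisfy $|Y-Y'|\le e^{\beta T}\sup_\Omega|\xi-\xi'|$.
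\end{Theorem}

\begin{proof}
Existence and uniqueness are Proposition \ref{exist} and Theorem \ref{unique}. If $Y'$ is as in the second statement, then $Y'_t+\eps_k(T-t)$ is a supersolution for $F^k$. It dominates $Y^k$ by Proposition \ref{comp}, and we let $k\to\infty$. For the last statement, in the original variables, $Y'_t+e^{\beta(T-t)}\sup|\xi-\xi'|$ is a supersolution whose terminal value is at least $\xi$.
\end{proof}

\begin{Remark}\label{examples}
Here are some cases of the theorem.
\begin{itemize}
\item[(a)] If $L(R)=C(1\vee R)$, then \eqref{test} holds for every modulus, because $\rho'$ is integrable on $(0,1)$. For bounded volatility this is the setting of \cite{pz,lin}.
\item[(b)] For \emph{every} modulus, the de la Vall\'ee Poussin lemma provides an unbounded $\gamma$, with $\gamma(2R)\le2\gamma(R)$, such that \eqref{test} holds. So, with bounded volatility, the continuity assumed in \cite{pz} always leaves room for some superquadratic growth.
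\item[(c)] Let $L(R)=1\vee R^{p-1}$ with $p>2$, and put $\theta_p:=(p-2)/(p-1)$. For $\rho(r)=r^\theta$, \eqref{test} means $\theta>\theta_p$. For $\rho(r)=r^{\theta_p}|\log r|^{-b}$ near zero, it means $b>1/(p-1)$.
\item[(d)] For Lipschitz data, $L$ is arbitrary.
\end{itemize}
The solution does not depend on the choice of $\rho$. Indeed, the sum of two moduli satisfying \eqref{test} also satisfies \eqref{test}.
\end{Remark}

\section{Optimality of the assumptions}\label{sec.opt}

Both counterexamples use the generator
\begin{equation}\label{model}
F(z,a):=-g(|a^{1/2}z|),\qquad g(R):=\int_0^RL(r)\,dr .
\end{equation}
It satisfies Assumption \ref{A}(ii)--(iv). The function $g$ is convex, $g(R)/R$ is non-decreasing, and $g(R)/R\ge\frac12L(R/2)$. In particular $R^2\le C(1+g(R))$. We write $I_d$ for the identity matrix.

\subsection{Necessity of the integral condition}

\begin{Theorem}\label{sharp}
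Suppose that $I_d\in D_t\subset\{a:a\le I_d\}$ for all $t$, and that \eqref{test} fails. Then the 2BSDE with generator \eqref{model} and $\xi=0$ has, besides the zero solution, a solution in $\Drho\times\Htwo$ with $Y_t>0$ for all $t<T$.
\end{Theorem}

Thus, for these volatility sets, the 2BSDE is well posed in $\Drho\times\Htwo$ for all data satisfying Assumption \ref{A} if and only if \eqref{test} holds. The choice $D_t=\{I_d\}$ gives standard BSDEs.

\begin{proof}
Fix $c$ with $\int_0^1L(c\rho')\,dr=\infty$. We may assume that $\rho$ is constant on $[1,\infty)$.

\smallskip
{\bf Step 1: a profile and a drift.} Let $\nu$ be the measure on $(0,\infty)$ with $\nu((r,\infty))=\rho'(r)$, so that $\rho(r)=\int(r\wedge u)\,\nu(du)$. Put $\lambda(t):=1/(T-t)$ and $\kappa:=2e^2c$. For $t<T$ and $x\ge0$, define
$$q(t,x):=\kappa\int e^{-x(\lambda(t)+1/u)}\,\nu(du),\qquad\Psi(t,x):=\int_x^\infty q(t,v)\,dv .$$
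For $x>0$, $q$ is smooth, decreasing in both variables, and log-convex in $x$. Also $q(t,0)=\infty$. Directly from the definitions,
\begin{equation}\label{profile}
0<\Psi(t,x)\le\kappa\rho(T-t),\qquad\int_0^xq(t,v)\,dv\le\kappa\rho(x),\qquad q(t,x)\ge2c\rho'(x)\ \text{ if }x\le T-t .
\end{equation}
In particular $|\Psi(t,x)-\Psi(t,x')|\le\kappa\rho(|x-x'|)$. Define $b$ on $[0,T)\times(0,\infty)$ by
\begin{equation}\label{pde}
\Psi_t+\tfrac12\Psi_{xx}+b\,\Psi_x+g(q)=0 .
\end{equation}
Since $\Psi_x=-q$, this reads
$$b(t,x)=-\lambda'(t)\int_0^\infty(x+v)\frac{q(t,x+v)}{q(t,x)}\,dv-\frac12\,\partial_x\log q(t,x)+\frac{g(q(t,x))}{q(t,x)} .$$
Each of the three terms is non-increasing in $x$. For the first two, this is the log-convexity of $q$.

\smallskip
{\bf Step 2: a Lipschitz flow.} For each $\omega$, let $X^n$ solve on $[0,T)$ the Skorokhod equation
$$X^n_t=1+\omega^1_t+\int_0^tb(u,X^n_u)\,du+\ell^n_t\ \ge\ 1/n ,$$
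where $\omega^1$ is the first coordinate and $\ell^n$ increases only when $X^n=1/n$. The solution exists and is unique, because $b$ is locally Lipschitz and non-increasing in $x$. While one solution lies strictly above another and above its own barrier, it is not reflected and it has the smaller drift. Applying this after the last time at which the difference equals $0$, or $1/n$, gives
$$|X^n_t(\omega)-X^n_t(\omega')|\le2\|\omega-\omega'\|_t,\qquad0\le X^n-X^m\le1/n\quad(m\ge n).$$
So $X^n$ decreases to a continuous process $X\ge0$. Set $Y_t:=\Psi(t,X_t)$ for $t<T$, and $Y_T:=0$. By \eqref{profile}, $Y$ is continuous, is positive before $T$, and belongs to $\Drho$.

\smallskip
{\bf Step 3: $Y$ is a supersolution.} Fix $\P\in\PH$ and put $q^n_t:=q(t,X_t^n)$. By It\^o's formula and \eqref{pde},
$$d\Psi(t,X^n_t)=-g(q^n_t)\,dt-q^n_t\,dB^1_t-dA^n_t,\qquad dA^n:=\tfrac12(1-\widehat a^{11})\Psi_{xx}\,dt+q^n\,d\ell^n .$$
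As $\Psi_{xx}\ge0$ and $\widehat a^{11}\le1$, the process $A^n$ is non-decreasing. The process $q^n$ is bounded on compact subsets of $[0,T)$. Taking expectations therefore gives
\begin{equation}\label{mass}
\E^\P\int_0^Tg(q^n_t)\,dt\le\Psi(0,1).
\end{equation}
Now $q^n_t$ increases to $q^\infty_t:=q(t,X_t)$. By monotone convergence, $g(q^n)\to g(q^\infty)$ in $L^1$ and $q^n\to q^\infty$ in $L^2$. In particular $X>0$ almost everywhere, and $A^n_t$ converges in $L^1$ to $A_t$, for a continuous non-decreasing process $A$. Let $Z:=(-q^\infty\1_{\{X>0\}},0,\dots,0)$. Then $Z\in\Htwo$ and $|\zeta|\le q^\infty$. So $(Y,Z)$ is a supersolution, with
$$K^\P=A+\int_0^\cdot\big(g(q^\infty)-g(|\zeta|)\big)\,dt ,$$
which is continuous and integrable.

\smallskip
{\bf Step 4: the reflection disappears.} Let $s<t<T$, and suppose that $\widehat a=I_d$ on $(s,T]$ under $\P$. We claim that $K^\P_t=K^\P_s$. It is enough to prove that $\E^\P\int_s^tq^n\,d\ell^n\to0$.

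The derivative $\Psi_t$ is bounded on $[0,t]\times(0,\infty)$. By \eqref{profile}, for all small $\delta>0$ we therefore have
$$\Psi_t+g(q)\ge0\qquad\text{and}\qquad\tfrac12L(c\rho'(x))\le g(q)/q\qquad\text{on }[0,t]\times(0,\delta].$$
Because $\int_0^\delta L(c\rho')\,dr=\infty$, there is a non-increasing $C^1$ function $\chi$, equal to $1$ near $0$ and to $0$ on $[\delta,\infty)$, such that $|\chi'|\le\frac\delta2L(c\rho')$. The function $\Phi(u,x):=\int_x^\infty\chi(v)q(u,v)\,dv$ satisfies $0\le\Phi\le\kappa\rho(\delta)$ and $\Phi_t\le0$. By \eqref{pde},
$$\Phi_t+\tfrac12\Phi_{xx}+b\,\Phi_x=\Phi_t-\chi\big(\Psi_t+g(q)\big)+\tfrac12|\chi'|\,q\le\tfrac\delta2\,g(q)\qquad\text{on }[0,t]\times(0,\infty).$$
For large $n$ we have $\chi(1/n)=1$. It\^o's formula for $\Phi(u,X^n_u)$ and \eqref{mass} then give
$$\E^\P\int_s^tq^n\,d\ell^n\le\kappa\rho(\delta)+\tfrac\delta2\,\Psi(0,1).$$
Letting $n\to\infty$ and then $\delta\to0$ proves the claim.

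Finally, let $\P=\P^\alpha$ and $r<s<T$. The measure $\P'$ which uses $\alpha$ until time $s$ and $I_d$ afterwards belongs to $\PH(r^+,\P)$. By the claim,
$$\E_r^{\P'}\big[K^{\P'}_T-K^{\P'}_r\big]=\E^\P_r\big[K^\P_s-K^\P_r\big],$$
and this tends to zero as $s\downarrow r$. So \eqref{min} holds.
\end{proof}

\begin{Remark}
In the quadratic case, \cite{pz} gives uniqueness in the whole of $\Dinf\times\Htwo$. This cannot extend to any unbounded $\gamma$, because some modulus then violates \eqref{test}. A restriction such as $Y\in\Drho$ is thus unavoidable. When \eqref{test} fails, Theorem \ref{sharp} concerns uniqueness only. We do not know whether existence can fail as well.
\end{Remark}

\subsection{Unbounded volatility}

The theorem of \cite{pz} also allows unbounded sets $D_t$, which Theorem \ref{main} does not. In that generality its growth condition cannot be relaxed, even for Lipschitz data.

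\begin{Proposition}\label{unbounded}
Let $d=3$ and $D_t=\{\lambda I_3:\lambda\ge1\}$, and suppose that $\gamma$ is unbounded. Let $\xi:=\phi(B_T)$, where $\phi(x):=(1-|x-x_0|)^+$ and $|x_0|=2$. Then the 2BSDE with generator \eqref{model} has no solution in $\Dinf\times\Htwo$.
\end{Proposition}

\begin{proof}
Let $(Y,Z)$ be a supersolution with $Y_T=\xi$. For each $n$ there is $C_n$ such that $g(R)\ge\frac n2R^2-C_n$. By It\^o's formula, $\exp(n(Y_t-C_nt))$ is a supermartingale under every measure in $\PH$.

Fix $\P$ and $t<T$ close to $T$. Let $\P'$ agree with $\P$ on $\mathcal F_t$ and have $\widehat a=I_3/(T-t)$ after time $t$. If $G$ is a standard Gaussian vector, then
$$Y_{t-}\ge\phi_n(B_t)-C_n(T-t),\qquad\text{where}\quad\phi_n(x):=\tfrac1n\log\E\big[e^{n\phi(x+G)}\big].$$
This holds $\P'$-a.s., and hence $\P$-a.s., since both sides are known at time $t$. Let $t\uparrow T$ and then $n\to\infty$. As $\phi_n\to\max\phi=1$, we get $Y_{T-}\ge1$. So $K^\P$ jumps by at least $1-\xi$ at time $T$.

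Under each $\P\in\PH$, $B$ is a time-changed Brownian motion in $\R^3$, so $1/|B-x_0|$ is a supermartingale. Since $\phi(x)\le1/|x-x_0|$, we have $\E^\P_0[\xi]\le\frac12$. Hence $\E_0^\P[K_T^\P]\ge\frac12$ for every $\P$, and \eqref{min} fails at time $0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{clp} Capuzzo Dolcetta, I., Leoni, F., Porretta, A. (2010). H\"older estimates for degenerate elliptic equations with coercive Hamiltonians, {\sl Trans. Amer. Math. Soc.}, 362:4511--4536.

\bibitem{cn} Cheridito, P., Nam, K. (2014). BSDEs with terminal conditions that have bounded Malliavin derivative, {\sl J. Funct. Anal.}, 266:1257--1285.

\bibitem{cstv} Cheridito, P., Soner, H.M., Touzi, N., Victoir, N. (2007). Second-order backward stochastic differential equations and fully nonlinear parabolic PDEs, {\sl Comm. Pure Appl. Math.}, 60:1081--1110.

\bibitem{cs} Cheridito, P., Stadje, M. (2012). Existence, minimality and approximation of solutions to BSDEs with convex drivers, {\sl Stoch. Proc. Appl.}, 122:1540--1565.

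\bibitem{ck} Cvitani\'c, J., Karatzas, I. (1996). Backward stochastic differential equations with reflection and Dynkin games, {\sl Ann. Probab.}, 24:2024--2056.

\bibitem{dhb} Delbaen, F., Hu, Y., Bao, X. (2011). Backward SDEs with superquadratic growth, {\sl Probab. Theory Relat. Fields}, 150:145--192.

\bibitem{dhk} Drapeau, S., Heyne, G., Kupper, M. (2015). Minimal supersolutions of BSDEs under volatility uncertainty, {\sl Stoch. Proc. Appl.}, 125:2895--2909.

\bibitem{hls} Hu, Y., Lin, Y., Soumana Hima, A. (2018). Quadratic backward stochastic differential equations driven by $G$-Brownian motion: discrete solutions and approximation, {\sl Stoch. Proc. Appl.}, 128:3724--3750.

\bibitem{htw} Hu, Y., Tang, S., Wang, F. (2022). Quadratic $G$-BSDEs with convex generators and unbounded terminal conditions, {\sl Stoch. Proc. Appl.}, 153:363--390.

\bibitem{kob} Kobylanski, M. (2000). Backward stochastic differential equations and partial differential equations with quadratic growth, {\sl Ann. Probab.}, 28:558--602.

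\bibitem{kry} Krylov, N.V. (1980). {\sl Controlled diffusion processes}, Springer.

\bibitem{lin} Lin, Y. (2016). A new existence result for second-order BSDEs with quadratic growth and their applications, {\sl Stochastics}, 88:128--146. arXiv:1301.0457.

\bibitem{mr} Masiero, F., Richou, A. (2013). A note on the existence of solutions to Markovian superquadratic BSDEs with an unbounded terminal condition, {\sl Electron. J. Probab.}, 18, no. 50.

\bibitem{pp} Pardoux, E., Peng, S. (1990). Adapted solution of a backward stochastic differential equation, {\sl Systems Control Lett.}, 14:55--61.

\bibitem{peng} Peng, S. (1999). Monotonic limit theorem of BSDE and nonlinear decomposition theorem of Doob--Meyer's type, {\sl Probab. Theory Relat. Fields}, 113:473--499.

\bibitem{prs} Possama\"i, D., Rodrigues, M., Saplaouras, A. (2026). Mind the jumps: well-posedness of semi-martingale 2BSDEs, preprint, arXiv:2507.01767.

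\bibitem{ptz} Possama\"i, D., Tan, X., Zhou, C. (2018). Stochastic control for a class of nonlinear kernels and applications, {\sl Ann. Probab.}, 46:551--603.

\bibitem{pz} Possama\"i, D., Zhou, C. (2013). Second order backward stochastic differential equations with quadratic growth, {\sl Stoch. Proc. Appl.}, 123:3770--3799. arXiv:1201.1050.

\bibitem{stz} Soner, H.M., Touzi, N., Zhang, J. (2012). Wellposedness of second order backward SDEs, {\sl Probab. Theory Relat. Fields}, 153:149--190.

\bibitem{stz2} Soner, H.M., Touzi, N., Zhang, J. (2013). Dual formulation of second order target problems, {\sl Ann. Appl. Probab.}, 23:308--347.

\end{thebibliography}

\end{document}
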